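# Poisson Steps: Optimal gradient complexity of Metropolis-adjusted Hamiltonian Monte Carlo in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Metropolis-adjusted Hamiltonian Monte Carlo with velocity Verlet for a strongly log-concave, log-smooth target on $\mathbb R^d$ with condition number $\kappa$. If the Verlet steps are the gaps of a Poisson process, the sampler mixes from a warm start in $\widetilde O(\kappa^{2/3}d^{1/3})$ gradient evaluations, with no regularity assumption on the Hessian. For $d\ge\kappa$ this is optimal up to logarithms among all state-independent step schedules that resolve the slowest time scale, even when the Hessian is Lipschitz in operator norm. In particular, the $d^{1/4}$ scaling fails under that assumption. For the constant-step sampler of Bou-Rabee, under his hypotheses, we lower the cost from $\sqrt{\kappa d}+\sqrt{L_H}(d/m)^{3/4}$ to $\sqrt\kappa\,d^{1/4}+\sqrt{L_Hd}\,m^{-3/4}$, up to logarithms.

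## 1. Introduction

Let $\pi\propto e^{-U}$ on $\mathbb R^d$, with $U$ $m$-strongly convex, $\nabla U$ $L$-Lipschitz and $\kappa=L/m$. We prove that Metropolis-adjusted Hamiltonian Monte Carlo (HMC) with exponentially distributed Verlet steps reaches total variation error $\varepsilon$ from an $L^2$-warm start with bound $M$ after
$$\widetilde O\big(\kappa^{2/3}d^{1/3}\big)\tag{1.1}$$
gradient evaluations in expectation. Here $\widetilde O$ hides fixed powers of logarithms of the parameters, including $\log(M/\varepsilon)$.

Our starting point is the main theorem of Bou-Rabee [1]. It concerns a constant step and a random duration, and it assumes that $\nabla^2U$ is $L_H$-Lipschitz in operator norm. The table lists warm-start costs of Metropolis-adjusted Verlet samplers, up to logarithms.

| Sampler | Needs $L_H$ | Cost | Cost at $L_H=L^{3/2}$ |
|---|---|---|---|
| One step (MALA) [5] | no | $\kappa d^{1/2}$ | $\kappa d^{1/2}$ |
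| Constant step [1] | yes | $\sqrt{\kappa d}+\sqrt{L_H}(d/m)^{3/4}$ | $\kappa^{3/4}d^{3/4}$ |
| Kinetic Langevin [3] | yes | $\sqrt\kappa d^{1/4}+\sqrt{L_Hd}\,m^{-3/4}$ | $\kappa^{3/4}d^{1/2}$ |
| **Poisson steps, Theorem 1** | no | $\kappa^{2/3}d^{1/3}$ | $\kappa^{2/3}d^{1/3}$ |
| **Constant step, Theorem 2** | yes | $\sqrt\kappa d^{1/4}+\sqrt{L_Hd}\,m^{-3/4}$ | $\kappa^{3/4}d^{1/2}$ |

**Main results.** Theorem 1 proves (1.1). Theorem 2 improves both terms in the bound of [1] for the same sampler, and is the better choice when $\kappa>d$ and $L_H$ is very small. Theorem 3 shows that (1.1) cannot be improved for $d\ge\kappa$, even with $L_H=L^{3/2}$.

We do not prove optimality for $\kappa>d$ or for small $L_H$. We also do not know whether a constant step attains the exponent $1/3$.

### 1.1. Contributions

The first contribution is a cancellation in the energy error. Take $L=1$. Without Hessian regularity, a step of length $h$ changes the energy by about $h^2\sqrt d$. For exponential steps of mean $h$, an explicit corrector turns these errors into martingale increments, up to a bias $h^4d$ per step. The error at time $T$ is then small when $Th^3d$ is small, and $T=\sqrt\kappa$ gives (1.1).

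The second is a conductance bound for an arbitrary time grid, which needs only a small energy error and short steps.

The third is the lower bound. We perturb a quadratic potential by a Gaussian random field that decorrelates within one step. The energy error is then steeply monotone in one Gaussian coordinate of the field, so it is rarely small.

### 1.2. Outline of the proofs

Proposition 1 shows that a stationary trajectory nearly conserves energy with high probability. Proposition 2 shows that such a trajectory leaves a given set within time $m^{-1/2}$ with probability bounded below. These facts give restricted conductance, and the criterion of [1] gives mixing.

### 1.3. Relation to *Breaking Resonance*

From [1] we use the mixing criterion and the Fourier comparison of duration laws, both recalled in Section 3, and an energy identity originating in [2]. The entropy estimate of [1] has an additive error of order $h^2Ld$. This is too large for our step sizes, so Proposition 2 replaces it.

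### 1.4. Related work

The $d^{1/4}$ scaling was derived for product targets in [9]. It was proved under Frobenius-norm Hessian regularity by Chen, Gatmiry and Jiang [4], whose idea of estimating energy errors under near-stationarity we follow. Oberdörster [3] combined it with square-root acceleration for adjusted kinetic Langevin. His row in the table comes from bounding the Frobenius constant by $\sqrt d\,L_H$, and Theorem 2 is its counterpart for randomized HMC.

Randomized integrators appear in Shen and Lee [10] and in Bou-Rabee and Marsden [11], who also describe Metropolis-adjustable versions. Qin [12] analyzes MALA with a random step. The test function in Section 4 is standard in hypocoercivity [13, 14]. Oscillatory perturbations of a Gaussian were used against MALA in [15].

Our claims of improvement and optimality concern Metropolis-adjusted Verlet samplers. Exact simulation of diffusions already attains the rate (1.1) [6]. The proximal bouncy particle sampler attains $\sqrt\kappa\,d^{1/4}$ [7], and other oracle algorithms have subpolynomial dimension dependence [8]. Theorem 3 thus separates HMC from these methods.

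### 1.5. Organization of the paper

Section 2 states the results. Section 3 derives the upper bounds from two propositions, proved in Sections 4 and 5. Section 6 proves the lower bound.

## 2. Setting and main results

### 2.1. Assumptions and notation

- **(A1)** $U$ is $m$-strongly convex.
- **(A2)** $g=\nabla U$ is $L$-Lipschitz.
- **(A3)** $\|\nabla^2U(x)-\nabla^2U(y)\|_{\rm op}\le L_H|x-y|$.

For $z=(x,v)$ put $H(z)=U(x)+|v|^2/2$, and let $\Pi=\pi\otimes N(0,I_d)$. A law $\nu_0$ is *$M$-warm* if $\|d\nu_0/d\pi\|_{L^2(\pi)}\le M$. For a kernel $P$, write $Q_P(A)=\int_AP(x,A^c)\,\pi(dx)$ and $\mathcal E_P(f)=\langle f,(I-P)f\rangle_\pi$. The letters $c,C$ denote universal positive constants that may change between occurrences.

### 2.2. Metropolis-adjusted HMC with a random schedule

The Verlet step of length $s$ is
$$\Phi_s(x,v)=\Big(y,\ v-\tfrac s2\big(g(x)+g(y)\big)\Big),\qquad y=x+sv-\tfrac{s^2}2g(x).$$
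A *schedule* is a finite sequence $\mathbf s=(s_1,\dots,s_J)$ of positive numbers. Fix a law on schedules that is invariant under reversing the order.

> **Algorithm 2.1.** From $x$, draw $v\sim N(0,I_d)$ and $\mathbf s$ independently. Compute $(x',v')=\Phi_{s_J}\circ\dots\circ\Phi_{s_1}(x,v)$. Move to $x'$ with probability $1\wedge e^{-\Delta H}$, where $\Delta H=H(x',v')-H(x,v)$. Otherwise stay at $x$.

The map sending $(x,v,\mathbf s)$ to $(x',-v')$ and the reversed schedule is an involution. It preserves the product of Lebesgue measure and the schedule law, so the position kernel $P$ is $\pi$-reversible. A transition costs $J$ new gradients.

Put $h=4/(N\sqrt m)$ for an integer $N$. We consider two schedule laws.

*Poisson steps.* With probability $1/2$ the schedule is empty. Otherwise draw $\tau\sim\rho$ and cut $[0,\tau]$ at the points of a Poisson process of rate $1/h$. We require, for some $b\ge1$,
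$$\mathbb E\tau\le b/\sqrt m,\qquad \rho\ge b^{-1}\operatorname{Unif}[0,m^{-1/2}].\tag{2.1}$$
The uniform, exponential and triangular laws of [1] satisfy (2.1) with $b=3$.

*Constant steps* [1]. Take $J=\lfloor\tau/h\rfloor+B$ steps of length $h$, where $B$ is a fair Bernoulli variable. The law $\rho$ of $\tau$ is *non-resonant*: $\mathbb E\tau\le b_\rho/\sqrt m$, and $\mathbb E\cos(\omega\tau)\le1-\delta_\rho$ for all $\omega\ge2\sqrt m$.

### 2.3. Mixing and gradient complexity

Let $\nu_0$ be $M$-warm and $0<\varepsilon\le1$. For a number $\mathsf N\ge1$, consider the conditions
$$N\ge c_1\mathsf N\log^{C_0}(e\mathsf NM/\varepsilon),\qquad n\ge c_2\log(2M/\varepsilon).\tag{2.2}$$
The exponent $C_0$ is universal. The constants $c_1,c_2$ depend only on $b$, or on $b_\rho,\delta_\rho$.

**Theorem 1 (Poisson steps).** *Assume (A1), (A2) and (2.1). If (2.2) holds with $\mathsf N=\kappa^{2/3}d^{1/3}$, then $\operatorname{TV}(\nu_0P^n,\pi)\le\varepsilon$.*

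**Theorem 2 (Constant steps).** *Assume (A1)–(A3), and let $\rho$ be non-resonant. If (2.2) holds with $\mathsf N=\sqrt\kappa\,d^{1/4}+\sqrt{L_Hd}\,m^{-3/4}$, then $\operatorname{TV}(\nu_0P^n,\pi)\le\varepsilon$.*

In both cases $\mathbb EJ=O(N)$. The smallest permitted $N$ and $n$ therefore give expected cost $\widetilde O(\mathsf N)$.

### 2.4. Lower bound

**Theorem 3 (Optimality).** *There are universal $c,d_0>0$ with the following property. Let $d\ge d_0$ and $32\le\kappa\le d$. Consider Algorithm 2.1 with any schedule law such that*
$$\mathbb P\Big(m\sum_js_j^2>c\Big)\le\frac{\mathbb EJ}d.\tag{2.3}$$
*Then there are a smooth $U$ satisfying (A1)–(A3) with $L_H=L^{3/2}$ and a law $\nu\le2\pi$ for which*
$$\operatorname{TV}(\nu P^n,\pi)\le\tfrac1{10}\quad\Longrightarrow\quad n\,\mathbb EJ\ge c\,\frac{\kappa^{2/3}d^{1/3}}{\log^{16}d}.$$

Condition (2.3) says that the schedule resolves the slowest time scale $m^{-1/2}$. The steps may be deterministic or random, with any dependence. Both samplers above satisfy (2.3) for the three example duration laws when $N\ge\log^3d$.

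## 3. Proofs of Theorems 1 and 2

Rescale space and time so that $L=1$ and $m=1/\kappa$. We may assume that $U$ is smooth. Indeed, convolution with a narrow Gaussian preserves (A1)–(A3) and changes $U$ and $g$ by uniformly small amounts. The law after $n$ transitions converges weakly as the smoothing is removed, and total variation is weakly lower semicontinuous.

Let $0=t_0<t_1<\cdots$ be a grid with steps $s_n=t_n-t_{n-1}$, independent of $z_0\sim\Pi$. Define
$$z_{n+1}=\Phi_{s_{n+1}}(z_n),\qquad z(t)=(x(t),v(t))=\Phi_{t-t_n}(z_n)\quad(t_n\le t\le t_{n+1}).$$
Given the grid, $z_0\mapsto z(t)$ preserves volume. Hence
$$\mathbb P(E,\ z(t)\in\cdot\,)\le e^\eta\,\Pi\quad\text{whenever }H(z(t))\le H(z_0)+\eta\text{ on }E.\tag{3.1}$$

Put $\varrho(z)=(|v|^2+|g(x)|^2)^{1/2}$. For $T\ge1$ and $0<\eta\le10^{-4}$, let $\mathcal G$ be the event that

- $|H(z(t))-H(z_0)|\le\eta$ for all $t\le T$, and
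- $s_{n+1}\le\eta$ and $s_{n+1}^2\varrho(z_n)\le\eta$ whenever $t_n\le T$.

**Proposition 1 (Energy control).** *Let $h,\delta\in(0,1)$ and $p=\eta^{-1}+2\log(T/(h\delta))$. There is a universal $C_1$ such that $\mathbb P(\mathcal G^c)\le\delta$ in each of the following cases.*

*(a) The grid is Poisson with rate $1/h$, and $Th^3d\le p^{-C_1}$.*

*(b) The grid is $h\mathbb N$, (A3) holds, and $h^2\sqrt d+L_HTh^2d\le p^{-C_1}$.*

Let $K_j$ be the kernel of Algorithm 2.1 with exactly $j$ steps of length $h$.

**Proposition 2 (Escape from a set).** *Let $T\ge T_0:=m^{-1/2}$. Suppose $0<a:=\pi(A)\le1/2$ and $\mathbb P(\mathcal G^c)\le\eta a$. Then*
$$\frac1{T_0}\int_0^{T_0}\mathbb P\big(\mathcal G,\ x_0\in A,\ x(t)\notin A\big)\,dt\ge\frac a{400}.\tag{3.2}$$
*On the grid $h\mathbb N$, moreover, $Q_{K_j}(A)\ge10^{-4}a$ for some $1\le j\le T_0/h$.*

We use two results from [1].

**(F1)** [1, Proposition 1 and Section 3]. Put $a_0=\varepsilon^4/(64M^4)$, and let $P$ be $\pi$-reversible. Suppose $Q_P(A)\ge\phi\,\pi(A)$ whenever $a_0\le\pi(A)\le1/2$, and $P\succeq(-1+\beta)I$, where $0<\phi,\beta\le1$. Then $\operatorname{TV}(\nu_0P^n,\pi)\le\varepsilon$ for $n\ge6\beta^{-1}\phi^{-2}\log(2M/\varepsilon)$.

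**(F2)** [1, Lemmas 5.2 and 5.3, and the proof of the latter]. Consider constant steps with $N\ge16/\sqrt{\delta_\rho}$. Let $\mu$ be the law of $J$ given $\tau\le\tau_*:=4b_\rho/(\delta_\rho\sqrt m)$, an event of probability at least $3/4$. There are $c_*,\beta\in(0,1]$, depending only on $b_\rho,\delta_\rho$, such that $P\succeq(-1+\beta)I$ and
$$1-\operatorname{Re}\widehat\mu(\theta)\ge c_*\min\{\theta^2/(h^2m),1\}\qquad(|\theta|\le\pi).$$
Furthermore, if $1-\operatorname{Re}\widehat\mu(\theta)\ge c'(1-\cos j\theta)$ for all $\theta$, then $P_\mu=\sum_i\mu_iK_i$ satisfies
$$Q_{P_\mu}(A)\ge c'Q_{K_j}(A)-\mathbb P_\mu(x_0\in A,\text{ the proposal is rejected}).$$

*Proof of Theorem 1.* Take $T=T_0$, $\eta=10^{-4}$ and $\delta=\eta a_0$. Then $Th^3d=64(\mathsf N/N)^3$ and $p=O(\log(eNM/\varepsilon))$. So (2.2) implies the hypothesis of Proposition 1(a).

Given $\tau=t$, the proposal is $z(t)$, and on $\mathcal G$ it is accepted with probability at least $e^{-\eta}$. By (2.1) and (3.2), $Q_P(A)\ge\pi(A)/(1000b)$ whenever $a_0\le\pi(A)\le1/2$. The chain is lazy, so (F1) applies with $\beta=1$. ∎

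*Proof of Theorem 2.* Take $T=\tau_*+4T_0$, $\eta=10^{-6}c_*$ and $\delta=\eta a_0$. Now $h^2\sqrt d+L_HTh^2d=O((\mathsf N/N)^2)$, so Proposition 1(b) applies.

Fix $A$ with $a=\pi(A)\in[a_0,1/2]$, and take $j\le N$ from Proposition 2. Since $1-\cos j\theta\le8\min\{\theta^2/(h^2m),1\}$, we may use $c'=c_*/8$ in (F2). The rejection term is at most $\eta a+\delta\le2\eta a$. Thus
$$Q_P(A)\ge\tfrac34Q_{P_\mu}(A)\ge\tfrac34\,10^{-5}c_*a,$$
and (F1) concludes the proof. ∎

## 4. Restricted conductance

### 4.1. Proof of (3.2)

*Step 1: a test function.* Let $\mathcal A=\Delta-g\cdot\nabla$, and let $\mathcal L=v\cdot\nabla_x-g\cdot\nabla_v$. By essential self-adjointness and the Poincaré inequality, $\mathcal A(C_c^\infty)$ is dense in the centered functions of $L^2(\pi)$ [16]. Approximating $a-\mathbf 1_A$, choose $\phi\in C_c^\infty$ with
$$\|\mathcal A\phi\|^2\le a,\qquad\langle\mathcal A\phi,\mathbf 1_A\rangle\le-0.49a.$$
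Bochner's identity gives
$$\int\big(\|\nabla^2\phi\|_F^2+\nabla^2U[\nabla\phi,\nabla\phi]\big)\,d\pi\le a.$$
Define
$$\xi=v\cdot\nabla\phi,\qquad F_1=|\nabla^2\phi\,v|+\|\nabla^2\phi\|_F,\qquad F_2=|\nabla^2U[\nabla\phi,v]|+|\nabla^2U\nabla\phi|.$$
Given $x$, the function $\mathcal L\xi=\nabla^2\phi[v,v]-g\cdot\nabla\phi$ has mean $\mathcal A\phi$ and variance $2\|\nabla^2\phi\|_F^2$. Since $mI\preceq\nabla^2U\preceq I$, we obtain in $L^2(\Pi)$
$$\|\xi\|\le T_0\sqrt a,\qquad\|\mathcal L\xi\|\le\sqrt{3a},\qquad\|F_1+F_2\|\le4\sqrt a.\tag{4.1}$$

*Step 2: differentiation along the trajectory.* Within step $n+1$, write $\sigma=t-t_n$, $s=s_{n+1}$, $g=g(x(t))$ and $g_n=g(x_n)$. The Verlet formulas give
$$\dot x=v+\tfrac\sigma2(g-g_n),\qquad\dot v=-g+\tfrac12(g-g_n)-\tfrac\sigma2\dot g.$$
Therefore
$$\dot\xi-\mathcal L\xi=\tfrac\sigma2\nabla^2\phi[v,g-g_n]+\tfrac12\nabla\phi\cdot(g-g_n)-\tfrac\sigma2\nabla\phi\cdot\dot g.$$
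On $\mathcal G$ we have $|g-g_n|\le2\sigma\varrho(z_n)$, and so $|\dot x-v|\le\eta$. It follows that $|\frac d{dt}\nabla\phi|\le F_1$ and $|\nabla\phi\cdot\dot g|\le F_2$.

The first and third terms above are thus at most $\eta F_1$ and $sF_2/2$. For the second, the product rule gives
$$|\nabla\phi\cdot(g-g_n)|\le\int_{t_n}^t\big(F_2+2s\varrho(z_n)F_1\big)\,dr.$$
Integrating over the steps yields, on $\mathcal G$ and for $t\le T$,
$$\Big|\xi(z(t))-\xi(z_0)-\int_0^t\mathcal L\xi\,dr\Big|\le2\eta\int_0^t(F_1+F_2)\,dr.\tag{4.2}$$

*Step 3: averaging.* Let $f_t$ be the $\Pi$-density of $\mathbb P(\mathcal G,\,x_0\in A,\,z(t)\in\cdot\,)$, and let $\mathsf q(t)$ be the integrand in (3.2). By (3.1), $f_t\le e^\eta$, and its mass lies in $[(1-\eta)a,a]$. Hence $\|f_t\|^2\le2a$. Expanding the square gives
$$y(t)^2:=\|f_t-\mathbf 1_A\|^2/a\le2\mathsf q(t)/a+3\eta.$$

Take expectations in (4.2) on $\mathcal G\cap\{x_0\in A\}$. Use (4.1), together with $\langle\xi,\mathbf 1_A\rangle=0$ and $\langle\mathcal L\xi,\mathbf 1_A\rangle\le-0.49a$. The result is
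$$0.49\,t\le12\eta t+\sqrt3\int_0^ty\,dr+T_0\big(y(t)+y(0)\big).$$
Average over $t\in[0,T_0]$. Since $y(0)\le\sqrt{3\eta}$, the mean of $y$ is at least $0.083$. By Jensen's inequality, the mean of $\mathsf q$ is at least $a/400$. ∎

### 4.2. Passing to grid times

Let $\Gamma_\sigma$ denote the law, and the density, of the initial and final positions $(x,y)$ of one step of length $\sigma$ started from $\Pi$. Reversibility of Verlet gives $\Gamma_\sigma(y,x)/\Gamma_\sigma(x,y)=e^{-\Delta H}$. Let $\mathcal O_\sigma$ be the symmetric set of pairs for which this ratio lies in $[1/2,2]$ and $h|x-y|\le1$.

**Lemma 4.1 (Triangle comparison).** *Let $0<\sigma\le h$, and let $S,S'\subset\mathbb R^{2d}$. Suppose that for every $(x,y)\in S$ and every $y'$, at least one of $(x,y')$ and $(y,y')$ lies in $S'$. Then*
$$\Gamma_\sigma(S)\le6\,\Gamma_h(S')+\Gamma_\sigma(\mathcal O_\sigma^c).$$

*Proof.* Put
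$$k_{x,y}=N\Big(\tfrac{x+y}2-\big(\tfrac{h^2}2-\tfrac{\sigma^2}4\big)g(x),\ \big(h^2-\tfrac{\sigma^2}4\big)I\Big).$$
If $(x,y)\sim\Gamma_\sigma$ and $y'\sim k_{x,y}$, then $(x,y')\sim\Gamma_h$. Also $\operatorname{TV}(k_{x,y},k_{y,x})\le h|x-y|/2$. So on $S\cap\mathcal O_\sigma$,
$$k_{x,y}\{y':(x,y')\in S'\}+k_{y,x}\{y':(y,y')\in S'\}\ge\tfrac12.$$
Integrate against $\Gamma_\sigma$, using $\Gamma_\sigma(x,y)\le2\Gamma_\sigma(y,x)$ in the second term. ∎

*End of the proof of Proposition 2.* Let $Q_*=\max_{1\le j\le T_0/h}Q_{K_j}(A)$. For $t=jh+\sigma\le T_0$ with $0\le\sigma<h$, split according to whether $x_j\in A$. By (3.1),
$$\mathsf q(t)\le e^\eta Q_*+e^\eta\,\Gamma_\sigma(A\times A^c).$$
Apply Lemma 4.1 with $S'$ the set of pairs having exactly one point in $A$. The definition of $\mathcal G$ gives $\Gamma_\sigma(\mathcal O_\sigma^c)\le\eta a$. Reversibility of $K_1$ gives $\Gamma_h(S')\le2e^\eta Q_*+\eta a$. Thus $\mathsf q(t)\le14Q_*+8\eta a$, and (3.2) forces $Q_*\ge10^{-4}a$. ∎

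## 5. Energy control

Write $X\prec Y$ if $\|X\|_{L^p}\le(Cp)^CY$ for all $p\ge2$. In that case $|X|\le p^CY$ outside an event of probability $e^{-p}$.

### 5.1. One Verlet step

Put $\gamma=|g|^2$ and
$$G=\nabla^2U[v,v]-\tfrac12\gamma-\tfrac12\mathbb E_\pi\gamma.$$
Up to a constant, $h^2G/12$ is the leading correction in the modified Hamiltonian of Verlet.

**Lemma 5.1.** *Under $\Pi$, each of $\varrho$, $\gamma-\mathbb E\gamma$ and $G$ is $\prec\sqrt d$.*

*Proof.* Integration by parts gives $\mathbb E|g|^{p+2}\le(d+p)\mathbb E|g|^p$, so $\varrho\prec\sqrt d$.

Apply the Brascamp–Lieb inequality to $|F|^{p/2}$ and iterate over dyadic $p$. This gives
$$\|F-\mathbb EF\|_p\le Cp\,\big\|(\nabla^2U)^{-1/2}\nabla F\big\|_p.\tag{5.1}$$
For $F=\gamma$, the vector on the right has norm at most $2|g|$. This proves the second claim.

Given $x$, the quantity $\nabla^2U[v,v]-\Delta U$ is a second-order Gaussian chaos of variance at most $2d$, so it is $\prec\sqrt d$. It remains to bound $\Delta U-\gamma$. For $|t|\le1/2$, the change of variables $x\mapsto x+tg(x)$ gives
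$$1=\mathbb E\,e^{U(x)-U(x+tg)}\det(I+t\nabla^2U)\ge\mathbb E\,e^{t(\Delta U-\gamma)-t^2\gamma/2-t^2d}.$$
Markov's inequality with $t=\pm1/(2\sqrt d)$ shows that $\Delta U-\gamma\prec\sqrt d$. ∎

Let $\varphi_t$ be the exact Hamiltonian flow, which preserves $H$ and $\Pi$.

**Lemma 5.2.** *For $0\le s\le1$ and $\varrho=\varrho(z)$, we have $\Phi_sz-\varphi_sz=(O(s^3\varrho),O(s^2\varrho))$ and*
$$H(\Phi_sz)-H(z)=\int_0^s\big(\tfrac s2-t\big)G(\varphi_tz)\,dt+O(s^4\varrho^2).$$

*Proof.* Let $v_t,g_t,\gamma_t$ and $u_t=U(x_t)$ be evaluated along the exact flow. For $r,t\le s$ we have $\varrho(\varphi_tz)\le e^t\varrho$ and $|g_t-g_r|\le Cs\varrho$. The position and velocity errors are $e_x$ and $e_v+O(s^4\varrho)$, where
$$e_x=\int_0^s(s-t)(g_t-g_0)\,dt,\qquad e_v=\int_0^sg_t\,dt-\tfrac s2(g_0+g_s).$$
This proves the first claim. It also shows that the energy error is $g_s\cdot e_x+v_s\cdot e_v+O(s^4\varrho^2)$.

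Substituting $v_s=v_t-\int_t^sg_r\,dr$ gives
$$v_s\cdot e_v=\int_0^s\dot u_t\,dt-\tfrac s2(\dot u_0+\dot u_s)-\iint_{0<t<r<s}g_r\cdot g_t\,dr\,dt+\tfrac s2\int_0^sg_r\cdot g_0\,dr.$$
The first two terms sum to $\int_0^s(\frac s2-t)\ddot u_t\,dt$. In the other two, and in $g_s\cdot e_x$, use
$$g_r\cdot g_t=\tfrac12(\gamma_r+\gamma_t)+O(s^2\varrho^2).$$
These three terms then sum to $\frac12\int_0^s(\frac s2-t)\gamma_t\,dt+O(s^4\varrho^2)$. Finally, $\ddot u+\gamma/2$ differs from $G$ by a constant, and the kernel $\frac s2-t$ has integral zero. ∎

From now on, assume either hypothesis of Proposition 1, with $p$ as defined there. Then $h$ and $h^2\sqrt d$ are smaller than any prescribed negative power of $p$, once $C_1$ is large.

Let $z\sim\Pi$, and let $s$ be an independent step of the grid. By the two lemmas and stationarity of $\varphi_t$, outside an event of probability $Ce^{-p}$,
$$s\le ph,\qquad\varrho(z)\le p^C\sqrt d,\qquad\sup_{\sigma\le s}|H(\Phi_\sigma z)-H(z)|\le p^Ch^2\sqrt d.\tag{5.2}$$
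For each grid we construct a decomposition
$$(H+\chi)(\Phi_sz)-(H+\chi)(z)=Y(z,s)+R(z,s),\qquad\mathbb E_sY(z,s)=0,\tag{5.3}$$
with $\chi\prec h^2\sqrt d$ and a small remainder $R$.

### 5.2. Poisson steps

Write $G_t=G(\varphi_tz)$, and define
$$\chi(z)=\frac h2\int_0^\infty e^{-t/h}G_t\,dt,\qquad Y(z,s)=\int_0^s\big(\tfrac s2-t\big)G_t\,dt+\chi(\varphi_sz)-\chi(z).$$
For $s$ exponential with mean $h$, Fubini's theorem gives
$$\mathbb E_s\int_0^s\big(\tfrac s2-t\big)G_t\,dt=\int_0^\infty\frac{h-t}2\,e^{-t/h}G_t\,dt=\chi(z)-\mathbb E_s\chi(\varphi_sz).$$
Thus $\mathbb E_sY=0$. By stationarity, both $\chi$ and $Y$ are $\prec h^2\sqrt d$.

Although $G$ contains the Hessian, $\chi$ is locally Lipschitz with constants depending only on (A2). Integrating by parts,
$$\chi=\frac12\int_0^\infty e^{-t/h}\Big(\dot u_t-\dot u_0+\frac h2\gamma_t\Big)dt+\text{const},$$
where
$$\dot u_t-\dot u_0=(g_t-g_0)\cdot v_t+g_0\cdot(v_t-v_0).$$
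Change the initial position by at most $\epsilon_x$ and the initial velocity by at most $\epsilon_v$. Let $\varrho$ be the larger of its two initial values. Then $g_t$ changes by at most $e^t(\epsilon_x+t\epsilon_v)$, and $v_t-v_0$ changes by at most $t$ times this amount. Both $g_t-g_0$ and $v_t-v_0$ have size $O(te^t\varrho)$.

Hence $\dot u_t-\dot u_0$ and $\gamma_t$ change by at most $Ce^{Ct}\varrho(\epsilon_x+t\epsilon_v)$. It follows that $\chi$ changes by at most $C\varrho(h\epsilon_x+h^2\epsilon_v)$.

Apply this to the points $\Phi_sz$ and $\varphi_sz$. With Lemma 5.2, it shows that on the event (5.2),
$$|R|\le C\varrho^2(s^4+hs^3+h^2s^2)\le p^Ch^4d.\tag{5.4}$$

### 5.3. Constant steps

Take $\chi=-\frac{h^2}8(\gamma-\mathbb E\gamma)$ and $Y=0$. The energy identity [1, Lemma 6.1] says that (5.3) holds with
$$R=r(x,y):=U(y)-U(x)-\tfrac12\big(g(x)+g(y)\big)\cdot(y-x).$$
By (A3),
$$|\nabla_yr|=\tfrac12\big|g(y)-g(x)-\nabla^2U(y)(y-x)\big|\le\tfrac14L_H|y-x|^2.$$
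Given $x$, the point $y$ is Gaussian with covariance $h^2I$. Put $\bar r(x)=\mathbb E[r\mid x]$. The Gaussian case of (5.1) gives $r-\bar r(x)\prec L_Hh^3d$. So $|r-\bar r(x)|\le\lambda:=p^CL_Hh^3d$ outside $\Gamma_h$-probability $e^{-p}$.

To control $\bar r$, use the antisymmetry $r(y,x)=-r(x,y)$. By (5.2), $\Gamma_h(\mathcal O_h^c)\le Ce^{-p}$. Exchanging $x$ and $y$ on $\mathcal O_h$ shows that $|r+\bar r(y)|\le\lambda$ outside probability $Ce^{-p}$. Therefore
$$S'=\{|\bar r(x)+\bar r(y)|>2\lambda\}$$
has probability at most $Ce^{-p}$. By Lemma 4.1 with $\sigma=h$, so does
$$S=\{|\bar r(x)-\bar r(y)|>4\lambda\}.$$
Off $S\cup S'$ we have $|\bar r(x)|\le3\lambda$. Hence, outside probability $Ce^{-p}$,
$$|R|\le p^CL_Hh^3d.\tag{5.5}$$

### 5.4. Proof of Proposition 1

Let $n_*=\lceil2T/h+2p\rceil\le3pT/h$. Then $t_{n_*}>T$ except with probability $e^{-p}$. Define
$$E_n=\{H(z_j)\le H(z_0)+1\text{ for all }j\le n\}.$$
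As in (3.1), the law of $(z_n,s_{n+1})$ restricted to $E_n$ is at most $e$ times the law of $(z,s)$.

The sums $\sum_{j<n}\mathbf 1_{E_j}Y(z_j,s_{j+1})$ form a martingale. In the Poisson case, Burkholder's inequality shows that their maximum over $n\le n_*$ is $\prec\sqrt{n_*}\,h^2\sqrt d$.

Discard an event of probability at most $Cn_*e^{-p}\le\delta$. On what remains, $t_{n_*}>T$ and the martingale bound holds with a factor $p^C$. Moreover, for each $n<n_*$ such that $E_n$ occurs, we have $|\chi(z_n)|\le p^Ch^2\sqrt d$, and $(z_n,s_{n+1})$ satisfies (5.2) and the relevant one of (5.4) and (5.5).

If $E_n$ occurs, summing (5.3) gives, for $t_n\le t\le t_{n+1}$,
$$|H(z(t))-H(z_0)|\le p^C\begin{cases}h^2\sqrt d+\sqrt{Th^3d}+Th^3d&\text{in case (a)},\\ h^2\sqrt d+L_HTh^2d&\text{in case (b)}.\end{cases}$$
For large $C_1$ this is at most $1/p\le\eta$, so $E_{n+1}$ occurs too. Induction gives the first condition in $\mathcal G$, and (5.2) gives the second. ∎

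## 6. Proof of the lower bound

Throughout this section $L=1$, $\Lambda=\log d$ and $k=\lfloor d/\Lambda^4\rfloor$. Terms $o(1)$ tend to zero as $d\to\infty$, uniformly in the other parameters.

### 6.1. A random block

On $\mathbb R^k$, let $U_0(x)=\frac12\sum_i\omega_i^2x_i^2$ with $\omega_i=1+i/k$. Denote its Hamiltonian and Gibbs law by $H_0$ and $\Pi_0$. For $1\le\ell\le\sqrt k$, let $\mathsf G$ be the centered Gaussian field with covariance $\mathsf K(x,y)=e^{-|x-y|^2/2\ell^2}$. Put
$$\theta=\ell/\sqrt k,\qquad\alpha=\Lambda^{-2}\ell^2/\sqrt k,\qquad\Xi=\alpha\,\vartheta\,\mathsf G.$$
Here $\vartheta$ is a smooth radial cutoff at scale $\sqrt k$, equal to one on a ball of radius $C\sqrt k$ with $C$ large.

Differentiating $\mathsf K$ shows that, for $r\le4$, two $r$th directional derivatives of $\mathsf G$ at $x$ and $y$, in unit directions, have covariance at most
$$C\ell^{-2r}e^{-|x-y|^2/4\ell^2}\quad\text{in absolute value}.\tag{6.1}$$

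We use the following consequence of the Dudley and Borell inequalities [17]. Let a centered Gaussian process be indexed by a subset of $\mathbb R^{Ck}$ of diameter at most $d^C$. Suppose its standard deviation is at most $\varsigma$ and it is $d^C\varsigma$-Lipschitz in $L^2$. Then its supremum in absolute value is at most $C\varsigma\sqrt{k\Lambda}$, with probability at least $1-e^{-k}$.

Indexing by points and unit directions, we obtain with probability $1-o(1)$
$$\sup_x\|\nabla^r\Xi(x)\|_{\rm op}\le C\Lambda^{-3/2}\ell^{2-r}\qquad(r=1,2,3).\tag{6.2}$$
The *block potential* is $U_0+\Xi$ when (6.2) holds, and $U_0$ otherwise. Its Hessian has spectrum in $[1/2,9/2]$ and is $1$-Lipschitz.

### 6.2. Rejection in one block

**Lemma 6.1.** *There is a universal $c_0>0$ such that the following holds for large $d$. Suppose a nonempty schedule with $q=\sum_js_j^2$ satisfies*
$$\Lambda^5\sqrt{J/k}\le q\le c_0,\qquad\Lambda^3\le\ell\sqrt q\le2\Lambda^3.$$
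*Then $\mathbb E\,e^{-\Delta H/2}\le0.95$. The expectation is over the field and over an initial point drawn from the Gibbs law of the block.*

*Proof.* The hypotheses imply
$$J\le k,\qquad t_J\le\sqrt{Jq}\le k,\qquad\theta\le2\Lambda^{-2}\sqrt{q/J},\qquad\alpha\le4/\Lambda.$$
In Steps 1–3, take $z_0\sim\Pi_0$, independent of the field.

*Step 1: the linear trajectory.* Let $\varphi_t^0$ be the flow of $H_0$, and write $\varphi_t^0z_0=(x^0(t),v^0(t))$. Let $M_j$ be the matrix of the first $j$ Verlet steps for $H_0$. Let $A_j$ be its position rows, and put $\bar x_j=A_jz_0$.

Each step differs from the flow by $O(s_j^2)$, and the flow is an isometry for the energy norm. Hence
$$\|M_j-\varphi^0_{t_j}\|\le Cq,\qquad\bar x_{j+1}-\bar x_j=s_{j+1}\big(v^0(t_j)+O(\sqrt q\,|z_0|)\big).\tag{6.3}$$

The vector $x^0(t+u)-x^0(t)$ has independent Gaussian coordinates with variances $2(1-\cos\omega_iu)/\omega_i^2$. For $0\le u\le k$, their sum is at least $ck(u\wedge1)^2$. This is immediate for $u\le1$, and follows by summing a geometric series for $u\ge1$.

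Gaussian concentration and (6.3), with $c_0$ small, now show that with probability $1-o(1)$, for all $i,j$,
$$|z_0|\le2\sqrt k,\qquad|v^0(t_j)|^2\ge k/2,\qquad|\bar x_i-\bar x_j|\ge c\sqrt k\,(|t_i-t_j|\wedge1).\tag{6.4}$$
Fix such a $z_0$.

*Step 2: the perturbed trajectory.* Put $w_j=(s_j+s_{j+1})/2$ for $0\le j\le J$, with $s_0=s_{J+1}=0$. Let $\mathsf J(x,v)=(v,-x)$. Since $M_j$ is symplectic, the Verlet trajectory for $U_0+\Xi$ has positions $x_j=A_j\zeta_j$ and final state $z_J=M_J\zeta_{J+1}$, where
$$\zeta_0=z_0,\qquad\zeta_{j+1}=\zeta_j+X_j(\zeta_j),\qquad X_j(\zeta)=w_j\,\mathsf JA_j^{\mathsf T}\nabla\Xi(A_j\zeta).$$

For an interval $I$ of indices, put $X_I=\sum_{j\in I}X_j$. Let $\zeta$ lie in the ball $\mathcal B$ of radius $\ell$ about $z_0$, so that $\vartheta=1$ near every $A_j\zeta$. By (6.1) and (6.4), for $r\le2$, each unit-direction entry of $\nabla^rX_I(\zeta)$ has variance at most
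$$C\alpha^2\ell^{-2r-2}\sum_{i,j\in I}w_iw_j\,e^{-c(|t_i-t_j|\wedge1)^2/\theta^2}\le C\alpha^2\ell^{-2r-2}\sum_{j\in I}w_j(w_j+\theta).$$
For the last inequality, group the nodes into time intervals of length $\theta$. The weight of a group is at most $\theta$ plus the weights of its two extreme nodes. Pairs more than one time unit apart contribute negligibly, since $Je^{-c/\theta^2}=o(1)$.

Define the additive function $\mathfrak a(I)=C\Lambda^{-3}\sum_{j\in I}w_j(w_j+\theta)$. Its total mass is $O(\Lambda^{-3})$. By the supremum bound and a union bound over $I$, with probability $1-o(1)$,
$$\sup_{\mathcal B}\|\nabla^rX_I\|\le\ell^{1-r}\sqrt{\mathfrak a(I)}\qquad\text{for all }I\text{ and }r=0,1,2.\tag{6.5}$$

For $I=[i,j)$, let $D_I=\partial\zeta_j/\partial\zeta_i$ and $n_I=\lceil\log_2|I|\rceil$. We claim that (6.5) implies
$$|\zeta_j-\zeta_i-X_I(\zeta_i)|\le n_I\,\ell\,\mathfrak a(I),\qquad\|D_I-\mathrm{Id}-\nabla X_I(\zeta_i)\|\le3n_I\,\mathfrak a(I).$$
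Since $3n_I\sqrt{\mathfrak a(I)}\le1$, these bounds give
$$|\zeta_j-\zeta_i|\le2\ell\sqrt{\mathfrak a(I)},\qquad\|D_I-\mathrm{Id}\|\le2\sqrt{\mathfrak a(I)}.\tag{6.6}$$
In particular, the orbit stays in $\mathcal B$.

To prove the claim, induct on $j$ and then on $|I|$, as in the sewing lemma. Both errors vanish when $|I|=1$. Otherwise split $I$ into halves $I_1,I_2$, and apply (6.5) and (6.6) to them. Beyond the errors of the two halves:

- the first quantity acquires at most $2\ell\sqrt{\mathfrak a(I_1)\mathfrak a(I_2)}\le\ell\,\mathfrak a(I)$, from moving the argument of $X_{I_2}$;
- the second acquires at most $\mathfrak a(I)$ for the same reason, and at most $2\mathfrak a(I)$ from $(D_{I_2}-\mathrm{Id})(D_{I_1}-\mathrm{Id})$.

This closes the induction.

*Step 3: a monotone Gaussian coordinate.* Let $\mathcal I=\{i:s_i\ge\Lambda\theta\}$. The bound on $\theta$ gives $\sum_{i\in\mathcal I}s_i^2\ge q/2$. Define
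$$y_i=\bar x_i-\theta v^0(t_i),\qquad\psi=\sum_{i\in\mathcal I}s_i\mathsf K(\cdot,y_i),\qquad\|\psi\|^2=\operatorname{Var}\sum_{i\in\mathcal I}s_i\mathsf G(y_i).$$
By (6.4), the $y_i$ are at least $c\Lambda\ell$ apart, so $q/2\le\|\psi\|^2\le2q$. Also $|\psi|\le\|\psi\|$ pointwise.

Write $\mathsf G=\mathsf G^\perp+Z\psi/\|\psi\|$, with $Z$ standard normal and independent of $\mathsf G^\perp$. The constraints (6.2) and (6.5) are convex in $\mathsf G$. For fixed $\mathsf G^\perp$, they therefore hold on an interval of values of $Z$. On this interval the chain rule gives
$$\partial_Z\Delta H=\frac\alpha{\|\psi\|}\Big[\psi(x_J)-\psi(x_0)+\sum_jw_j\,\lambda_j\cdot\nabla\psi(x_j)\Big],$$
where
$$\lambda_j=A_j\mathsf J^{\mathsf T}D_{[j+1,J+1)}^{\mathsf T}M_J^{\mathsf T}\nabla H(z_J).$$
For the exact linear flow, this last expression equals $-v^0(t_j)$. Put $\epsilon=\sqrt q+\Lambda^{-1}$. By (6.2), (6.3) and (6.6),
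$$\lambda_j=-v^0(t_j)+O(\epsilon\sqrt k),\qquad|x_j-\bar x_j|\le\ell/\Lambda.$$

The sum in $\partial_Z\Delta H$ consists of the terms
$$s_iw_j\,\ell^{-2}\,\mathsf K(x_j,y_i)\,\langle-\lambda_j,\,x_j-y_i\rangle,\qquad i\in\mathcal I,\ 0\le j\le J.$$
If $0\le t_j-t_i\le\Lambda\theta$, then
$$-\lambda_j=v^0(t_i)+O(\epsilon\sqrt k),\qquad x_j-y_i=(t_j-t_i+\theta)\big(v^0(t_i)+O(\epsilon\sqrt k)\big).$$
For small $c_0$, each such term is positive, and the term $j=i$ is at least $cs_i^2/\theta$.

Every other pair has $|t_j-t_i|\ge\Lambda\theta$, because $s_i\ge\Lambda\theta$. Then $|x_j-y_i|\ge c\Lambda\ell$, and these terms total $O(Jq\,e^{-c\Lambda^2}/\theta)=o(q/\theta)$. Consequently
$$\partial_Z\Delta H\ge\alpha\big(c\sqrt q/\theta-2\big)\ge c\Lambda^{-2}\ell\sqrt q\ge c\Lambda.$$
Since $Z$ has a bounded density, $\mathbb P(|\Delta H|\le1)=o(1)$.

*Step 4: the correct initial law.* Each $\Xi(x)$ is centered Gaussian with variance at most $\alpha^2$. Hence $\mathbb E\int|e^{-\Xi}-1|\,d\Pi_0=O(\alpha)$, and the Gibbs law of the block is within $o(1)$ of $\Pi_0$ in expected total variation. So $\mathbb P(|\Delta H|\le1)=o(1)$ under that law as well.

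Volume preservation gives $\mathbb Ee^{-\Delta H}=1$. Therefore
$$\mathbb Ee^{-\Delta H/2}=1-\tfrac12\mathbb E\big(1-e^{-\Delta H/2}\big)^2\le1-\tfrac12(1-e^{-1/2})^2+o(1)\le0.95.\qquad∎$$

### 6.3. Mixing and gradient lower bounds

*Proof of Theorem 3.* The target is a product with three kinds of factors.

- One slow coordinate $u$ has potential $mu^2/2$.
- For each dyadic $\omega\in[\sqrt{2m},1/4]$ and each dyadic $\ell\in[1,\sqrt k]$, there are $\lceil20\Lambda\rceil$ independent blocks. Each has the block potential evaluated at $\omega x$.
- Each remaining coordinate has potential $x^2/2$.

The $O(\Lambda^3)$ blocks use $o(d)$ coordinates. Every realization satisfies (A1)–(A3) with $L=L_H=1$. In the variables $(\omega x,v)$, a block sees the schedule $\omega\mathbf s$.

Put $q_0=\sum_js_j^2$. Call a schedule *admissible* if $mq_0\le c_0/8$. Call it *coarse* if it is admissible, nonempty, and
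$$q_0\wedge1\ge\Lambda^8\sqrt{J/d}.$$

For a coarse schedule, take the largest available $\omega$ with $\omega^2q_0\le c_0$. Then
$$\omega^2q_0\ge\min\{q_0/16,\,c_0/4\}\ge\Lambda^5\sqrt{J/k},$$
so Lemma 6.1 applies for one of the available $\ell$.

The stationary acceptance probability is at most $\mathbb Ee^{-\Delta H/2}$. This expectation is a product over the factors of the target, with every term at most one. Averaged over the fields, it is at most $0.95^{20\Lambda}\le1/d$. By Fubini's theorem, we can fix the fields so that
$$\mathbb P(\mathbf s\text{ is coarse and the proposal is accepted})\le\mathbb EJ/d.\tag{6.7}$$

Let $f=\sin(\sqrt m\,u)$ and $N_*=\Lambda^{-16}\kappa^{2/3}d^{1/3}\le d$. We bound $\mathcal E_P(f)$ by splitting over schedules, taking $c\le c_0/8$ in (2.3).

- Schedules that are inadmissible or coarse contribute at most $4\mathbb EJ/d$, by (2.3) and (6.7).
- Schedules with $J\ge N_*$ contribute at most $2\mathbb EJ/N_*$.
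- Any other nonempty schedule has $q_0\wedge1<\Lambda^8\sqrt{N_*/d}=(\kappa/d)^{1/3}\le1$. Its Verlet matrices for the slow coordinate are bounded, as in (6.3). Hence the mean squared change of $f$ is at most
$$Cm\Big(\sum_js_j\Big)^2\le CJq_0/\kappa\le CJ\kappa^{-2/3}d^{-1/3}.$$

Thus $\mathcal E_P(f)\le C\,\mathbb EJ/N_*$.

Take $\nu=(1+f)\pi\le2\pi$. Reversibility and the inequality $1-\lambda^n\le n(1-\lambda)$ on $[-1,1]$ give
$$2\operatorname{TV}(\nu P^n,\pi)\ge\langle f,P^nf\rangle_\pi\ge\|f\|^2-n\,\mathcal E_P(f).$$
Since $\|f\|^2=(1-e^{-2})/2>0.4$, accuracy $1/10$ requires $n\,\mathcal E_P(f)\ge0.2$. Therefore $n\,\mathbb EJ\ge cN_*$. ∎
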